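\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}{\operatorname{pos}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{Acylindrically hyperbolic groups as multiplicative groups of braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every countable acylindrically hyperbolic group without non-trivial finite normal subgroups is shown to be the multiplicative group of a simple left brace. This applies to non-abelian free groups, to non-elementary torsion-free hyperbolic groups and to mapping class groups of closed surfaces of genus at least three. By the same method, every countable left brace embeds in a simple left brace whose multiplicative group has two generators. In the other direction, we prove that the finite normal subgroups of the multiplicative group of any left brace are solvable.
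\end{abstract}

\section{Introduction}

A \emph{left brace}, a notion due to Rump \cite{Rump}, is an abelian group $(B,+)$ with a second group operation $\cdot$ such that
$$x\cdot(y+z)+x=x\cdot y+x\cdot z\quad\text{for all }x,y,z\in B.$$
It is \emph{two-sided} if the analogous law holds on the right as well. The maps $\lambda_x(y)=x\cdot y-x$ define an action of $(B,\cdot)$ on $(B,+)$, whose kernel is the \emph{socle}. An \emph{ideal} is a normal subgroup of $(B,\cdot)$ that is invariant under all the $\lambda_x$. A brace $B\neq 0$ is \emph{simple} if its only ideals are $0$ and $B$.

Braces describe the non-degenerate involutive set-theoretic solutions of the Yang--Baxter equation \cite{CJO}. They are also the same thing as simply transitive affine actions of groups on abelian groups. From either point of view, a basic part of the classification problem is to decide which groups occur as $(B,\cdot)$; see \cite{CJR,Vendramin}.

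For finite braces, the main restriction is the theorem of Etingof, Schedler and Soloviev \cite{ESS} that $(B,\cdot)$ is solvable. This is the starting point of Bachiller's classification of the braces of order $p^3$ and of their multiplicative groups \cite{Bachiller}. Not all finite $p$-groups occur \cite{Bachiller2}, but large classes of solvable groups do \cite{CJR,MBJ}.

Much less is known about infinite groups, even finitely generated ones. The structure groups of finite solutions are solvable and virtually abelian \cite{ESS}. Two-sided braces, which are the Jacobson radical rings, give non-solvable examples \cite{Nasybullov}, but their multiplicative groups are still very restricted. All their finite quotients are solvable \cite{Damele}, and they are nilpotent if they have two generators \cite{Sysak}; for more generators, see the recent work of Gubarev \cite{Gubarev}. We know of no earlier left brace whose multiplicative group is a non-elementary hyperbolic group, not even the free group of rank two.

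In this paper we show that, among countable groups of negative curvature, any obstruction must come from a finite normal subgroup. Every countable acylindrically hyperbolic group with no non-trivial finite normal subgroup is the multiplicative group of a simple left brace. We also obtain an analogue for braces of the embedding theorem of Higman, Neumann and Neumann \cite{HNN}. Finally, we show that finite normal subgroups do give an obstruction: they are solvable in every left brace. The question of which finite groups occur is not addressed here.

Our braces have trivial socle, so they cannot be built by extending a smaller brace by its socle. As in the corresponding case of \cite{Bachiller}, a bijective $1$-cocycle has to be found directly. We start from a free affine action and make it transitive by imposing infinitely many linear relations, one at a time. Each relation involves a long small cancellation word. The action stays free because of a separation property of the module, which survives each step.

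The method has several antecedents. Stepwise constructions of transitive actions appear in the work of Rips, Segev and Tent \cite{RST}, Andr\'e and Guirardel \cite{AG}, and Hull and Osin \cite{HO}. Extremal points of supports in group rings of hyperbolic groups are used by Avramidi and Delzant \cite{AD}. Our projections are of the kind studied in \cite{BBF,DGO}.

Section 2 recalls the relation between braces and affine actions, and the geometry that we need. The results are stated in Section 3. Section 4 treats the addition of one relation, and each of the last three sections proves one of the theorems.

\section{Preliminary results}

Throughout, $R$ denotes either $\Z$ or a countable field. A \emph{pointed module} for a group $G$ is an $RG$-module $M$ together with
\begin{itemize}
\item a $G$-invariant $R$-linear map $\eps:M\to R$,
\item an $R$-submodule $E$ that generates $M$ as an $RG$-module, and
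\item an element $m\in E$ with $\eps(m)=1$.
\end{itemize}
The vectors $x$ with $\eps(x)=1$ are called \emph{points}. A vector is \emph{supported on} $\Sigma\subseteq G$ if it belongs to $\sum_{g\in\Sigma}gE$. Every vector is supported on some finite set. A vector $x$ is \emph{torsion-free} if $cx\ne0$ for all $0\neq c\in R$; in particular, points are torsion-free. The quotient of $M$ by a submodule of $\ker(\eps)$ is again a pointed module.

The next statement is the usual correspondence between braces and bijective $1$-cocycles \cite{Rump}.

\begin{proposition}\label{dictionary}
\begin{enumerate}[(i)]
\item Suppose that $G$ acts simply transitively on the points of $M$. Then $\pi(g)=gm-m$ is a bijection from $G$ to $\ker(\eps)$. The sum defined by $\pi(g+h)=\pi(g)+\pi(h)$ makes $G$ a left brace, in which $\pi(\lambda_g(h))=g\pi(h)$.
\item Let $B$ be a left brace. Then $(B,\cdot)$ acts on $\widetilde B=\Z\oplus B$ by
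$$h(c,x)=(c,\lambda_h(x)+ch).$$
With $\eps(c,x)=c$ and $m=(1,0)$, the action on the points is simply transitive, and $hm-m=(0,h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from $\pi(gh)=\pi(g)+g\pi(h)$. In (ii), the formula defines an action because $h\cdot h'=h+\lambda_h(h')$, and we have $h(1,x)=(1,h\cdot x)$.
\end{proof}

We turn to the geometry. Let $F\leq G$, and let $X\subseteq G$ be such that $X\cup F$ generates $G$. Let $\Gamma$ be the Cayley graph of $G$ with respect to the disjoint union $X\sqcup F$, and write $\dist$ for its metric. We call the left cosets of $F$ \emph{sheets}. An \emph{edge of the sheet} $C$ is an edge of $\Gamma$ that joins two elements of $C$ and has its label in the part $F$ of the alphabet.

The subgroup $F$ is \emph{hyperbolically embedded} in $(G,X)$ if $\Gamma$ is hyperbolic and, for each $N$, only finitely many elements of $F$ can be reached from $1$ by a path of length at most $N$ that uses no edge of the sheet $F$. A group is \emph{acylindrically hyperbolic} if and only if it has a proper infinite hyperbolically embedded subgroup \cite[Theorem~1.2]{OsinAH}. We use two results of Dahmani, Guirardel and Osin.

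\begin{theorem}[{\cite[Theorem~6.14 and Proposition~4.14]{DGO}}]\label{dgo}
\begin{enumerate}[(i)]
\item An acylindrically hyperbolic group with no non-trivial finite normal subgroup contains a hyperbolically embedded free subgroup of rank two.
\item If $F$ is hyperbolically embedded in $(G,X)$, there is a finite set $F_0\subseteq F$ with the following property. If one side of a geodesic quadrilateral in $\Gamma$ is an edge of a sheet $C$, and the other sides contain no edge of $C$, then the label of that edge is in $F_0$.
\end{enumerate}
\end{theorem}

Assume now that $F$ is free on $a,b$ and hyperbolically embedded in $(G,X)$. We regard each sheet $C$ as a copy of the Cayley tree of $F$ with respect to $a,b$. Paths, distances and convex hulls \emph{in a sheet} always refer to this tree, and these paths are reduced.

For $x\in G$, let $\pi_C(x)$ be an element of $C$ closest to $x$ in $\Gamma$. Since $F$ acts freely on $G$, we can make these choices so that $\pi_{gC}(gx)=g\pi_C(x)$ for all $g\in G$. Let $d_C(x,y)$ be the distance from $\pi_C(x)$ to $\pi_C(y)$ in the tree $C$.

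\begin{lemma}\label{proj}
There is an integer $\theta\geq1$ with the following properties.
\begin{enumerate}[(i)]
\item If some geodesic of $\Gamma$ from $x$ to $y$ contains no edge of $C$, then $d_C(x,y)\leq\theta$.
\item If $\Sigma\subseteq G$ is finite, then $\pi_C(\Sigma)$ has diameter at most $\theta$ for all but finitely many sheets $C$.
\item If $C\neq C'$ and $\dist(s,C')\leq\dist(s,C)$, then $d_C(s,y)\leq2\theta$ for all $y\in C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ bound the word lengths of the elements of $F_0$. A geodesic from $x$ to $\pi_C(x)$ contains no edge of $C$. So (i) follows from Theorem~\ref{dgo}(ii), applied to the quadrilateral $x,\pi_C(x),\pi_C(y),y$. Part (ii) follows from (i).

In (iii), a geodesic from $s$ to $p=\pi_{C'}(s)$ can meet $C$ only in its last vertex, so $d_C(s,p)\leq\theta$. The elements $p$ and $y$ are equal or are joined by an edge of $C'$, so $d_C(p,y)\leq\theta$.
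\end{proof}

\section{Main theorems}

\begin{theorem}\label{main}
Let $G$ be a countable acylindrically hyperbolic group with no non-trivial finite normal subgroup.
\begin{enumerate}[(i)]
\item $G$ is the multiplicative group of a simple left brace $B$.
\item Suppose that $G$ is torsion-free, and let $R$ be any countable field. Then $B$ can be chosen so that $(B,+)$ is an $R$-vector space of countably infinite dimension, the maps $\lambda_g$ are linear, and $\lambda$ is transitive on $B\setminus\{0\}$.
\item If $G$ is finitely generated, there are $2^{\aleph_0}$ pairwise non-isomorphic braces as in (i), and likewise in (ii).
\end{enumerate}
\end{theorem}

The hypothesis holds for the non-elementary torsion-free hyperbolic groups, some of which have Kazhdan's property (T). It holds for the mapping class groups of closed orientable surfaces of genus at least three, and for the outer automorphism groups of free groups of finite rank at least three. It also holds for every free product of two non-trivial countable groups other than $\Z/(2)*\Z/(2)$. We refer to \cite{DGO,OsinAH} for these and other examples.

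The socle is an ideal, and it is abelian, so it is zero in all these braces. The solution of the Yang--Baxter equation associated with $B$ has permutation group $\lambda(B)$, and it is irretractable when $\lambda$ is injective \cite{CJO}. This gives the following consequence.

\begin{corollary}
Every group as in Theorem~\ref{main} is the permutation group of an irretractable non-degenerate involutive solution of the Yang--Baxter equation.
\end{corollary}

The second theorem prescribes a subbrace instead of the group.

\begin{theorem}\label{embedding}
Every countable left brace is a subbrace of a simple left brace whose multiplicative group is generated by two elements.
\end{theorem}

One generator is clearly not enough. The last theorem extends the solvability theorem of \cite{ESS} to arbitrary left braces.

\begin{theorem}\label{solvable}
Every finite normal subgroup of the multiplicative group of a left brace is solvable.
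\end{theorem}

\begin{remark}
The hyperbolic group $A_5*\Z$ is the multiplicative group of a left brace, while the hyperbolic group $A_5\times(\Z*\Z)$ is not. So the hypothesis on finite normal subgroups cannot be removed from Theorem~\ref{main}. We do not decide the case in which the largest finite normal subgroup is solvable and non-trivial.
\end{remark}

\section{Adding one relation}\label{onerelation}

In this section and the next, $G$ is countable, and $F=\langle a,b\rangle$ is a free group of rank two that is hyperbolically embedded in $(G,X)$.

Let $J$ be a path in a sheet $C$. The \emph{position} $\pos_J(x)$ of $x\in G$ is the vertex of $J$ closest to $\pi_C(x)$. The distance between $\pos_J(x)$ and $\pos_J(y)$ is at most $d_C(x,y)$.

An \emph{$n$-wall} is a path $W$ in a sheet with label $a^{\pm n}$. If its ends are $p$ and $q$, its two \emph{sides} are the subsets $\pos_W^{-1}(p)$ and $\pos_W^{-1}(q)$ of $G$. We say that a pointed module $M$ is \emph{admissible} if the following two conditions hold.
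\begin{itemize}
\item[(A1)] No element $g\neq1$ of $G$ fixes a point of $M$.
\item[(A2)] There is an $n\geq1$ such that, for every $n$-wall, a vector that is supported on one side and is also supported on the other side is zero.
\end{itemize}

\begin{proposition}\label{step}
Let $M$ be admissible, and let $u,v\in M$ be torsion-free. Assume that either
\begin{enumerate}[(a)]
\item $\eps(u)=\eps(v)=0$, or
\item $u=m$, $\eps(v)=1$ and $v\notin Gm$.
\end{enumerate}
Then, for infinitely many $w\in F$, the pointed module $M'=M/RG(wu-v)$ is admissible and the map $E\to M'$ is injective.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Choice of the word}

Fix $n$ as in (A2), and a finite set $S\ni1$ on which $u$ and $v$ are supported. By Lemma~\ref{proj}(ii), the diameters of the sets $\pi_C(S)$ have a common bound $\rho$. By equivariance, $\rho$ also bounds the diameter of every $\pi_C(gS)$. Put
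$$w=a^nb\,a^nb^2\cdots a^nb^j,\qquad \mu=4(j+n),\qquad r=wu-v,$$
and let $\ell=nj+j(j+1)/2$ be the length of $w$. We take any $j$ so large that
$$\mu\geq2(\rho+2\theta),\qquad \ell\geq20\mu.$$
For $g\in G$, let $\sigma_g$ be the path from $g$ to $gw$ in the sheet $gF$. These paths have two properties.
\begin{itemize}
\item[(W1)] Every subpath of $\sigma_g$ of length $\mu$ contains an $n$-wall, and none is a $\mu$-wall.
\item[(W2)] If $g\neq g'$, then $\sigma_g$ and $\sigma_{g'}$ have no common subpath of length $\mu$.
\end{itemize}
The first is clear. For the second, $w$ is a positive word, so both paths run through a common subpath in the same direction. A subword of $w$ of length $\mu$ contains some $ab^ia$ with $i\geq1$. This word occurs only once in $w$, so $g=g'$.

We write elements of $RG$ as $\xi=\sum_{g\in D}c_gg$, with $D$ finite and all $c_g\neq0$. Then
$$\xi r=\sum_{g\in D}(c_g\,gwu-c_g\,gv).$$
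We call $c_g\,gwu$ and $-c_g\,gv$ the two \emph{terms of $g$}, and we say that they are attached to the ends $gw$ and $g$ of $\sigma_g$, respectively. A term attached to $p$ is supported on $pS$. All terms are non-zero, because $u$ and $v$ are torsion-free.

\subsection{Location of the relations}

For a finite non-empty set $\Sigma\subseteq G$, let $T_C(\Sigma)$ be the convex hull of $\pi_C(\Sigma)$ in $C$.

\begin{lemma}\label{hull}
Suppose that $\xi r$ is supported on a finite non-empty set $\Sigma$, and let $g\in D$.
\begin{enumerate}[(i)]
\item Both ends of $\sigma_g$ are within distance $3\mu$ of $T_{gF}(\Sigma)$.
\item For every sheet $C\neq gF$, there is an $s\in\Sigma$ such that $d_C(s,y)\leq2\theta$ for all $y\in gF$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that, for each $g$, (i) implies (ii). By (i), the diameter of $\pi_{gF}(\Sigma)$ is at least $\ell-6\mu>4\theta$. Fix $y_0\in C$. Then $d_{gF}(s,y_0)>2\theta$ for some $s\in\Sigma$. Lemma~\ref{proj}(iii) gives $\dist(s,gF)<\dist(s,C)$, and a second application of it gives (ii).

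Suppose that (i) fails for some $g\in D$. Fix $s_0\in\Sigma$. Among the sheets $gF$ with $g\in D$ failing (i), let $C$ be one at maximal distance from $s_0$. Write $T=T_C(\Sigma)$.

If $g\in D\setminus C$, then $\pi_C(gF)$ is within distance $2\theta$ of $T$. This follows from (ii) when $g$ satisfies (i), and otherwise from the choice of $C$ and Lemma~\ref{proj}(iii). So the terms of $g$ are supported on elements whose projections to $C$ are within $2\theta+\rho\leq\mu/2$ of $T$.

Among the ends of the paths $\sigma_g$ with $g\in D\cap C$, let $p$ be one at maximal distance $d$ from $T$. Then $d>3\mu$. Let $I$ be the path from $p$ to $T$, with vertices $p=p_0,p_1,\dots,p_d$. By maximality, an end $q$ with $\pos_I(q)\in[p_0,p_{3\mu}]$ is within $3\mu$ of $p_{3\mu}$. Since $\ell>6\mu$, no $\sigma_g$ has two such ends.

Hence, if $g\in D\cap C$ and $\sigma_g$ has an end with position in $[p_0,p_{2\mu}]$, then $\sigma_g$ contains $[p_{2\mu},p_{3\mu}]$. By (W2) there is only one such path, namely the one with end $p$. It contains $[p_0,p_{3\mu}]$, so by (W1) there is an $n$-wall $W$ inside $[p_{\mu/2},p_{3\mu/2}]$.

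The unique term attached to $p$ is supported on the side of $W$ that contains $p$. All the other terms, and $\xi r$ itself, are supported on the other side. By (A2), the term attached to $p$ is zero, a contradiction.
\end{proof}

For $\Sigma=\{1\}$ each hull is a single vertex, so (i) cannot hold for any $g$. Therefore
\begin{equation}\label{indep}
\xi r\in E\ \text{ implies }\ \xi=0.\tag{$\star$}
\end{equation}
In particular, $E\to M'$ is injective.

\subsection{Cutting a relation along a wall}

\begin{lemma}\label{cut}
For $i=1,2$, let $x_i$ be supported on a finite non-empty set $\Sigma_i$, and suppose that $x_1-x_2=\xi r$. Let $J$ be a path in a sheet $C$, with ends $q_1,q_2$, such that $\pos_J(\Sigma_i)=\{q_i\}$. Assume that $J$ contains an $n$-wall $W$ at distance at least $2\mu$ from both ends of $J$.
\begin{enumerate}[(i)]
\item If no $\sigma_g$ with $g\in D$ shares a subpath of length $\mu$ with $J$, then $x_1\in RGr$.
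\item If $J\subseteq\sigma_g$ for some $g\in D$, then $x_1=e+\eta r$, where $e$ is one of the two terms of $g$, and $\eta=\sum_{h\in D'}c_hh$ for some $D'\subseteq D\setminus\{g\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in D$ be such that $\sigma_h$ shares no subpath of length $\mu$ with $J$. We claim that the two terms of $h$ are supported on the same side of $W$. We use Lemma~\ref{hull} with $\Sigma=\Sigma_1\cup\Sigma_2$. If $h\notin C$, the claim follows from part (ii) of that lemma.

Let $h\in C$. The tree $T=T_C(\Sigma)$ contains $J$ and does not branch at the interior vertices of $J$. Suppose that an end of $\sigma_h$ has position $z$ in the interior of $J$. By Lemma~\ref{hull}(i), the path $\sigma_h$, read from this end, enters $T$ at $z$ and then stays in $T$ for at least $\ell-6\mu$ steps. It can follow $J$ only for fewer than $\mu$ steps, so $z$ is within $\mu$ of $q_1$ or $q_2$.

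Thus each end of $\sigma_h$ has position within $\mu$ of some $q_i$. The index $i$ is the same for both ends, since otherwise $\sigma_h$ would contain a subpath of $J$ of length $2\mu$. As $\mu+\rho\leq2\mu$, the claim follows.

In case (i), the claim applies to all $h\in D$. In case (ii), it applies to all $h\neq g$ by (W2), and the two terms of $g$ are supported on opposite sides of $W$. In both cases we can write $\xi r=y_1+y_2$, where $y_i$ is the sum of the terms on the side of $q_i$. The vector $x_1-y_1=x_2+y_2$ is supported on each side of $W$, so it is zero. Hence $x_1=y_1$, which proves both statements.
\end{proof}

Call $g\in G$ \emph{exceptional} for a finite non-empty set $\Sigma$ if $\sigma_g$ shares a subpath of length $\mu$ with $T_{gF}(\Sigma)$. By Lemma~\ref{proj}(ii) and (W2), only finitely many elements are exceptional for $\Sigma$. Their number does not change when $\Sigma$ is translated on the left. No element is exceptional for a translate of $S$, because $\rho<\mu$.

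\begin{lemma}\label{nonexc}
For $i=1,2$, let $x_i$ be supported on a finite non-empty set $\Sigma_i$, and suppose that $x_1-x_2=\xi r$. If $g\in D$ is exceptional for neither $\Sigma_1$ nor $\Sigma_2$, then the conclusion of Lemma~\ref{cut}(ii) holds for $g$.
\end{lemma}
\begin{proof}
Let $C=gF$. By Lemma~\ref{hull}(i), at least $\ell-6\mu$ edges of $\sigma_g$ lie in $T_C(\Sigma_1\cup\Sigma_2)$. Fewer than $2\mu$ of them lie in $T_C(\Sigma_1)\cup T_C(\Sigma_2)$. So these two trees are disjoint, and $\sigma_g$ meets the path that joins them in a path $J$ of length at least $\ell-8\mu\geq5\mu$. By (W1), $J$ satisfies the hypotheses of Lemma~\ref{cut}.
\end{proof}

\subsection{The quotient is admissible}

\paragraph{Condition (A2).}
Let $J$ be an $(n+4\mu)$-wall. Suppose that $x_1,x_2\in M$ are supported on opposite sides of $J$ and have the same image in $M'$. By (W1), no $\sigma_g$ shares a subpath of length $\mu$ with $J$. Lemma~\ref{cut}(i) shows that the common image is zero. So $M'$ satisfies (A2) with $n+4\mu$ in place of $n$.

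\paragraph{The orbit of $m$ in case (b).}
By (A1), $Gm$ and $Gv$ are free orbits in $M$, and they are disjoint by hypothesis. So the pairs $P_g=\{gv,gwm\}$, for $g\in G$, form a partition of $\Omega=Gm\cup Gv$. We claim that, if $y,y'\in\Omega$ and $y-y'=\xi r$ with $\xi\neq0$, then $D=\{g\}$ and $\{y,y'\}=P_g$ for some $g$.

We use induction on $|D|$. Take any $g\in D$. The vectors $y$ and $y'$ are supported on translates of $S$, so Lemma~\ref{nonexc} gives $y=e+\eta r$, with $e$ a term of $g$. Since $\eps(e)=1$, we have $e\in P_g$ and $c_g\,gr=e-e'$, where $e'$ is the other element of $P_g$. Therefore
$$y-e=\eta r,\qquad e'-y'=\eta'r,$$
where $\eta$ and $\eta'=\xi-c_gg-\eta$ involve only elements of $D\setminus\{g\}$. If $\eta\neq0$, the induction hypothesis gives $e\in P_h$ for some $h\neq g$, which is impossible. So $\eta=0$, and in the same way $\eta'=0$. This proves the claim.

Each $P_g$ contains only one element of $Gm$. Hence distinct elements of $Gm$ remain distinct in $M'$, and the image of $m$ has trivial stabilizer.

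\paragraph{Condition (A1).}
Suppose that $h\neq1$ fixes the image of a point $x\in M$, say $hx-x=\xi r$. If the coefficients of $\xi$ add up to zero on every coset $\langle h\rangle g$, then $\xi=(h-1)\eta$ for some $\eta\in RG$. In that case $h$ fixes the point $x-\eta r$ of $M$, contrary to (A1). So some coset has a non-zero sum. Put $\xi_N=(1+h+\dots+h^{N-1})\xi$, so that
$$h^Nx-x=\xi_Nr.$$

If $h$ has finite order $N$, then $\xi_N\neq0$ and $\xi_Nr=0$, which contradicts (\ref{indep}).

If $h$ has infinite order, the number of non-zero coefficients of $\xi_N$ tends to infinity with $N$. Let $x$ be supported on the finite set $\Sigma$. The number of elements that are exceptional for $\Sigma$ or for $h^N\Sigma$ is bounded independently of $N$. So, for large $N$, Lemma~\ref{nonexc} gives $h^Nx=e+\eta r$, where $e$ is a term. Then $\eps(e)=1$, which is impossible in case (a). In case (b) it means that $e\in\Omega$, so the image of $x$ in $M'$ lies in the orbit of $m$. This orbit is free, a contradiction.

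The proof of Proposition~\ref{step} is complete.

\section{$(B,\cdot)$ acylindrically hyperbolic}

We need three consequences of (A2).

\begin{lemma}\label{vectors}
Let $M$ be admissible, with $n$ as in (A2).
\begin{enumerate}[(i)]
\item The vectors $a^{in}m$, $i\geq0$, are linearly independent over $R$.
\item The point $a^nm+a^{-n}m-m$ is not in $Gm$.
\item Given $1\neq g\in G$ and $x\in M$, there is an $f\in F$ such that $u=(g-1)(f-1)m$ and $x+u$ are torsion-free.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a linear relation, the wall from $a^{(i-1)n}$ to $a^{in}$ separates the summand with the largest index $i$ from the others. So that summand is zero, and applying $\eps$ shows that its coefficient is zero.

(ii) Suppose that this point equals $hm$. Let $a^i$ be the vertex of the line $\langle a\rangle$ closest to $\pi_F(h)$. By symmetry we may assume that $i\leq0$. Then the wall from $1$ to $a^n$ has $a^n$ on one side, and $1,a^{-n},h$ on the other. Thus $a^nm=0$, which is absurd.

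(iii) Let $x$ be supported on a finite set $\Sigma$. Choose $f_0\in\{1,b\}$ with $f_0^{-1}gf_0\notin\langle a\rangle$, and put $f=f_0a^N$. As $N$ varies, the vertex of the line $f_0\langle a\rangle$ closest to $\pi_F(gf)$ stays in a bounded set. For $g\notin F$, this holds because $d_F(g,gf)\leq\theta$ by Lemma~\ref{proj}(i). For $g\in F$, it holds because the lines $gf_0\langle a\rangle$ and $f_0\langle a\rangle$ are disjoint.

So, for large $N$, the wall from $fa^{-n}$ to $f$ has $f$ on one side and $\Sigma\cup\{1,g,gf\}$ on the other. Now $u=gfm-gm-fm+m$. If $cu=0$ or $c(x+u)=0$, then $c\,fm=0$ by (A2), and so $c=0$.
\end{proof}

\begin{proposition}\label{completion}
Let $M_0$ be a countable admissible pointed module. Then $M_0$ has a pointed quotient $M$ with the following properties.
\begin{enumerate}[(i)]
\item The map $E\to M$ is injective, and $G$ acts simply transitively on the points of $M$.
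\item The left brace on $G$ given by Proposition~\ref{dictionary}(i) is simple.
\item If $R$ is a field, then $A=\ker(\eps)\subseteq M$ has infinite dimension, and $G$ is transitive on $A\setminus\{0\}$.
\end{enumerate}
Such quotients give $2^{\aleph_0}$ different sums on $G$.
\end{proposition}
\begin{proof}
We construct successive admissible quotients $M_0\to M_1\to\cdots$, all injective on $E$. List the following countably many tasks in a sequence. Each task refers to vectors of $M_0$, and is carried out on their images in the current quotient, with $w$ given by Proposition~\ref{step}.
\begin{enumerate}[1.]
\item For each point $v$: if $v\notin Gm$, impose $wm=v$.
\item For each $g\neq1$ and each $x\in\ker(\eps)$: take $u$ as in Lemma~\ref{vectors}(iii), and impose $wu=x+u$.
\item When $R$ is a field, for each $x,y\in\ker(\eps)$: if both are non-zero, impose $wx=y$.
\end{enumerate}
Let $M$ be the direct limit. Any equality in $M$ already holds in some $M_i$. Hence $E$ embeds in $M$, the stabilizer of $m$ is trivial, and the tasks of type 1 give (i).

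Let $I$ be an ideal of the brace that contains an element $g\neq1$ of $G$. The identities $x+y=x\cdot\lambda_x^{-1}(y)$ and $-x=\lambda_x(x^{-1})$ show that $I$ is an additive subgroup. For every $y$, it contains $\lambda_g(y)-y=\lambda_y(y^{-1}\cdot g\cdot y)-g$. So $\pi(I)$ is a $\Z G$-submodule of $A$ that contains $(g-1)A$. By the tasks of type 2, every $x\in A$ has the form $(w-1)u$ with $u\in(g-1)A$. Hence $I=G$, which proves (ii).

When $R$ is a field, the tasks of type 3 give the transitivity in (iii). To control the dimension, note that in Proposition~\ref{step} we may take $w$ so long that $M\to M'$ is injective on the vectors supported on any given finite set $\Sigma$. Indeed, by Lemma~\ref{hull}(i), it is enough that $\ell-6\mu$ exceeds the diameters of all the sets $\pi_C(\Sigma)$. At stage $i$ we choose $i$ independent vectors by Lemma~\ref{vectors}(i), and we keep them independent in this way at all later stages. Then $A$ has infinite dimension.

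Finally, after each task we insert one more step. Let $n$ be the least constant in (A2) for the current module. By Lemma~\ref{vectors}(ii), we may impose $wm=a^nm+a^{-n}m-m$, and we allow two different values of $w$. In the final brace, $a^n+a^{-n}=w$. Fix all the other choices as functions of the preceding ones. Then two different sequences of binary choices give different sums, as one sees at the first place where they differ.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
Choose $F$ by Theorem~\ref{dgo}(i). Let $R=\Z$ in part (i), and let $R$ be the given field in part (ii). Take $M_0=RG$, with the augmentation $\eps$, $m=1$ and $E=R\cdot1$.

The two sides of a wall are disjoint, so (A2) holds with $n=1$. An element of infinite order fixes no non-zero vector of $RG$. A vector of $\Z G$ fixed by an element of finite order $q>1$ has augmentation divisible by $q$. So (A1) holds in both cases, and Proposition~\ref{completion} gives (i) and (ii).

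An isomorphism between two braces on $G$ is an automorphism of $G$. If $G$ is finitely generated, then $\aut(G)$ is countable, and (iii) follows.\hfill$\square$

\section{$(B,\cdot)$ generated by two elements}

In this section we prove Theorem~\ref{embedding}. Recall that $H\leq G$ is \emph{almost malnormal} if $H\cap gHg^{-1}$ is finite for all $g\notin H$, and \emph{malnormal} if these intersections are trivial.

\begin{lemma}\label{overgroup}
Every countable group $H$ is an almost malnormal subgroup of a two-generated group $G$ that contains a free group $F$ of rank two, hyperbolically embedded in $(G,X)$ for some $X\supseteq H$.
\end{lemma}
\begin{proof}
List the elements of $H$ as $h_0,h_1,\dots$, with repetitions if necessary. Following \cite{HNN}, let $H_1$ be the HNN extension of $H*\langle s\rangle*\langle t\rangle$ in which the stable letter conjugates $t^{-i}st^i$ to $h_is^{-i}ts^i$ for all $i\geq0$. It is generated by $s$, $t$ and the stable letter.

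Both associated subgroups map injectively to $\langle s\rangle*\langle t\rangle$, so they meet the conjugates of $H$ in the base group trivially. Thus a non-trivial element of $H$ fixes only one vertex of the Bass--Serre tree. Since a free factor is malnormal, it follows that $H$ is malnormal in $H_1$.

We now use the following theorem of Osin \cite[Theorem~2.4]{OsinSC}. Let $G_0$ be hyperbolic relative to a family of subgroups. Let $F'\leq G_0$ be \emph{suitable}, which means that it contains two non-commensurable hyperbolic elements of infinite order whose maximal virtually cyclic overgroups intersect trivially. Let $Y\subseteq G_0$ be finite. Then $G_0$ has a quotient in which the subgroups of the family embed, which is hyperbolic relative to them, and in which the image of $Y$ lies in the image of $F'$.

Take $G_0=H_1*F*F'$, with $F$ and $F'$ free of rank two, and with the family $\{H_1,F\}$. The two free generators of $F'$ show that it is suitable. Let $Y$ generate $G_0$. The quotient $G$ has two generators and is hyperbolic relative to $\{H_1,F\}$.

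In particular, $H_1$ is almost malnormal in $G$ \cite[Proposition~2.36]{OsinRH}, and hence so is $H$. Moreover, $F$ is hyperbolically embedded in $(G,X)$, where $X$ is the union of $H_1$ and a finite set \cite[Proposition~4.28 and Remark~4.26]{DGO}.
\end{proof}

Let $B_0$ be a countable left brace, put $H=(B_0,\cdot)$, and take $G$ as in the lemma. With the notation of Proposition~\ref{dictionary}(ii), let $R=\Z$, $E=\widetilde{B_0}$ and
$$M_0=\Z G\otimes_{\Z H}E=\bigoplus_{gH\in G/H}gE.$$
We extend $\eps$ to $M_0$ by invariance, and we check that $M_0$ is admissible.

\paragraph{Condition (A2).}
Since $H\subseteq X$, Lemma~\ref{proj}(i) shows that every set $\pi_C(gH)$ has diameter at most $\theta$. So no coset $gH$ meets both sides of a $(\theta+1)$-wall, and (A2) follows from the direct sum decomposition.

\paragraph{Condition (A1).}
Suppose that $h\neq1$ fixes a point $x$. It is enough to find a point in a single summand $gE$ that is fixed by a non-trivial element. That element must lie in $gHg^{-1}$, which contradicts Proposition~\ref{dictionary}(ii).

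Assume first that $h$ has infinite order. It permutes the finitely many cosets at which $x$ has a non-zero component, so a power of $h$ of infinite order fixes all of them. Since $H$ is almost malnormal, there is only one such coset, and $x$ lies in a single summand.

If $h$ has finite order, we may assume that this order is a prime $q$. The orbits of length $q$ in $G/H$ contribute multiples of $q$ to $\eps(x)$. So $x$ has a component $y\in gE$, fixed by $h$, with $\eps(y)$ prime to $q$. The vector $y'=(1+h+\dots+h^{q-1})gm\in gE$ is also fixed by $h$, and $\eps(y')=q$. A suitable integral combination of $y$ and $y'$ is a fixed point in $gE$.

\medskip
Proposition~\ref{completion} now makes $G$ a simple left brace $B$. For $h\in H$ we have $\pi(h)=(0,h)\in E$. So the sum of $B$ restricts on $H$ to the sum of $B_0$, and Theorem~\ref{embedding} is proved.\hfill$\square$

\section{$(B,\cdot)$ with a finite normal subgroup}

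We prove Theorem~\ref{solvable}. Let $B$ be any left brace, and suppose that $G=(B,\cdot)$ has a finite normal subgroup that is not solvable. The last term $K$ of its derived series is non-trivial, perfect and normal in $G$.

We work in the module $\widetilde B$ of Proposition~\ref{dictionary}(ii). We identify $B$ with $\ker(\eps)$, and also write $\eps$ for the augmentation of $\Z K$. For a point $v$, put $P_v=\Z Kv$, and let $I_v$ be the annihilator of $v$ in $\Z K$. Then
$$P_{gv}=gP_v,\qquad I_{gv}=gI_vg^{-1}.$$
Since $G$ is transitive on the points, all the $P_v$ have the same rank, and so do all the $I_v$. Since $\aut(K)$ is finite, there are only finitely many left ideals $I_v$.

\subsection{The groups $P_v\cap B$ are finite}

Let $U=\Q\otimes P_m$. The points of $P_m$ map onto an affine lattice of full rank in the hyperplane $\eps=1$ of $U$. Each of them is annihilated by one of the finitely many $I_v$. Such a lattice is not contained in a finite union of proper affine subspaces. Hence some $I_v$ annihilates the whole hyperplane, and therefore $U$. Thus
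$$\Q I_v\subseteq\ann_{\Q K}(U)\subseteq\Q I_m,$$
and equality holds because the dimensions agree. In particular, $I_m$ annihilates $U$.

Suppose that $P_m\cap B$ is infinite. Then $\dim U>1$. The trivial module occurs only once in the cyclic $\Q K$-module $U$, so $U$ has a non-trivial simple summand $V$. Since $I_mV=0$, for every $z\in V$ there is a homomorphism of $\Z K$-modules $P_m\to V$ with $m\mapsto z$.

We will find $0\neq z\in V$ and $\alpha\in\Z K$ with $\eps(\alpha)=1$ and $\alpha z=0$. Then $\alpha m$ is a point, and $P_{\alpha m}$ lies in the kernel of a non-zero homomorphism $P_m\to V$. So $P_{\alpha m}$ has smaller rank than $P_m$, a contradiction.

For $z\in V$, the module of coinvariants of $\Z Kz$ is $\Z/\eps(\ann_{\Z K}(z))$. Its order divides $|K|$, because the sum of the elements of $K$ annihilates $V$. We need a non-zero $z$ for which this order is $1$.

Let $p$ be a prime divisor of $|K|$. Since $K$ is perfect, it is generated by its elements of order prime to $p$. One of them, say $h$, acts non-trivially on $V$. Choose $0\neq z_p\in(h-1)V$. The sum of the elements of $\langle h\rangle$ annihilates $z_p$, so the coinvariants of $\Z Kz_p$ have order prime to $p$.

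Let $n_p$ be the largest divisor of $|K|$ prime to $p$, and put
$$z=\sum_{p\,\mid\,|K|}n_p^N z_p.$$
Write $\Z_{(p)}$ for the localization of $\Z$ at $p$. Since $V$ is simple, $L_p=\Z_{(p)}Kz_p$ is a lattice of full rank in $V$. So, for large $N$, we have $z\equiv n_p^Nz_p\pmod{pL_p}$ for every $p$. By Nakayama's lemma, $\Z_{(p)}Kz=L_p$. Hence $z\neq0$, and the coinvariants of $\Z Kz$ have order prime to $|K|$, so they vanish.

This proves that $P_m\cap B$ is finite. By transitivity, so is every $P_v\cap B$.

\subsection{The group $K$ has Sylow complements}

Fix a prime $p$. Let $T$ be the subgroup of $(B,+)$ formed by the elements of finite order prime to $p$, which is invariant under $G$. For a point $v$, consider the subgroup
$$K_v=\{h\in K\mid hv-v\in T\}.$$
Since $K_{gv}=gK_vg^{-1}$, all these subgroups have the same order.

An element of order $p$ in $K_v$ would permute the finite set of points $v+(T\cap P_v)$. The size of this set is prime to $p$, so the element would fix a point. This is impossible, and hence $p$ does not divide $|K_v|$.

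Let $Q$ be a Sylow $q$-subgroup of $K$, with $q\neq p$. It acts on the set of points of $P_m$ taken modulo $T\cap P_m$. The size of this set is a power of $p$, so $Q$ fixes one of its elements. Thus $Q\leq K_v$ for some point $v$.

It follows that the common order of the subgroups $K_v$ is the largest divisor of $|K|$ prime to $p$. So $K$ has a Sylow $p$-complement for every prime $p$, and it is solvable by P.~Hall's theorem \cite{Hall}. This contradicts the choice of $K$, and proves Theorem~\ref{solvable}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AG} S. Andr\'e and V. Guirardel, Finitely generated simple sharply 2-transitive groups, \emph{Compos. Math.} 160 (2024).

\bibitem{AD} G. Avramidi and T. Delzant, Group rings and hyperbolic geometry, preprint (2023).

\bibitem{Bachiller} D. Bachiller, Classification of braces of order $p^3$, \emph{J. Pure Appl. Algebra} 219 (2015), 3568--3603.

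\bibitem{Bachiller2} D. Bachiller, Counterexample to a conjecture about braces, \emph{J. Algebra} 453 (2016), 160--176.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015), 1--64.

\bibitem{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, Braces and the Yang--Baxter equation, \emph{Comm. Math. Phys.} 327 (2014), 101--116.

\bibitem{CJR} F. Ced\'o, E. Jespers and \'A. del R\'{\i}o, Involutive Yang--Baxter groups, \emph{Trans. Amer. Math. Soc.} 362 (2010), 2541--2558.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017), no.~1156.

\bibitem{Damele} M. Damele, On the multiplicative group of a two-sided skew brace of solvable type, arXiv:2603.24637.

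\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, \emph{Duke Math. J.} 100 (1999), 169--209.

\bibitem{Gubarev} V. Gubarev, New results on nil rings, arXiv:2610.34463.

\bibitem{Hall} P. Hall, A characteristic property of soluble groups, \emph{J. London Math. Soc.} 12 (1937), 198--200.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 24 (1949), 247--254.

\bibitem{HO} M. Hull and D. Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, \emph{Israel J. Math.} 216 (2016), 307--353.

\bibitem{MBJ} H. Meng, A. Ballester-Bolinches and P. Jim\'enez-Seral, Finite soluble groups with Sylow subgroups of class at most two are IYB-groups, arXiv:2611.11451.

\bibitem{Nasybullov} T. Nasybullov, Connections between properties of the additive and the multiplicative groups of a two-sided skew brace, \emph{J. Algebra} 540 (2019), 156--167.

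\bibitem{OsinRH} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006), no.~843.

\bibitem{OsinSC} D. Osin, Small cancellations over relatively hyperbolic groups and embedding theorems, \emph{Ann. of Math.} 172 (2010), 1--39.

\bibitem{OsinAH} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{RST} E. Rips, Y. Segev and K. Tent, A sharply 2-transitive group without a non-trivial abelian normal subgroup, \emph{J. Eur. Math. Soc.} 19 (2017), 2895--2910.

\bibitem{Rump} W. Rump, Braces, radical rings, and the quantum Yang--Baxter equation, \emph{J. Algebra} 307 (2007), 153--170.

\bibitem{Sysak} Ya. P. Sysak, The adjoint group of radical rings and related questions, in \emph{Ischia Group Theory 2010}, World Scientific, 2011, 344--365.

\bibitem{Vendramin} L. Vendramin, Problems on skew left braces, \emph{Adv. Group Theory Appl.} 7 (2019), 15--37.

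\end{thebibliography}

\end{document}
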